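\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\mx}[1]{\lVert #1\rVert_{\max}}
\newcommand{\lt}{\lvert\log\tau\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{hp}{Assumption}

\title{Sharp singular value decay and convergence of a low-rank splitting for stiff semilinear matrix differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
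\maketitle

\begin{abstract}
Error bounds for low-rank integrators applied to nonlinear problems usually presuppose that the problem has a low-rank structure. We prove that this structure is present in parabolic matrix differential equations with an entrywise polynomial nonlinearity. Every bounded solution with low-rank data lies within $C\exp(-c(\log r)^2/\log\log r)$ of a matrix of rank $r$. The bound is uniform in the mesh width and needs no smoothness of the coefficients, the data or the domain. The rate is optimal, already for the five-point Laplacian with a cubic term and a source of rank one. We further show that a Lie--Trotter splitting with rank truncation converges with order one, up to a logarithm, with a rank that grows more slowly than every power of the number of time steps. No condition on the normal component of the vector field is imposed. The same sharp rate holds for differential Lyapunov and Riccati equations with additional linear terms of full rank.
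\end{abstract}

\section*{Key words}
Matrix differential equation, singular value decay, low-rank splitting, rough coefficients, generalized Lyapunov equation\\
MSC: 65L04, 65M12, 65F55, 35K58, 41A46

\section{Introduction}
Low-rank integrators replace the solution of a large matrix differential equation by a product of thin factors. Their usefulness depends on two facts: the solution must be close to a matrix of small rank, and the integrator must find such a matrix. For nonlinear problems, both are commonly observed and seldom proved.

This paper establishes both for the stiff semilinear equation
\begin{equation}\label{eq}
\dot X(t)=AX(t)+X(t)A+G(t,X(t)),\qquad X(0)=X^0,
\end{equation}
where the symmetric $m\times m$ matrix $A$ discretizes an elliptic operator and $G$ is a polynomial acting on the entries of $X$.

Ostermann, Piazzola and Walach \cite{OPW} separate the stiff part of \eqref{eq} from $G$ and treat the latter by dynamical low-rank approximation \cite{KL07,LO14}. For step size $\tau$ and exact initial data, their error bound is $c_0\tau(1+\lt)+c_2\varepsilon$. As in \cite{KLW16}, the number $\varepsilon$ is an assumed bound for the component of $G$ normal to the manifold of rank-$r$ matrices. Later work on stiff problems \cite{CV23,SG26} and on higher order \cite{CEKL24,ZH26} keeps a hypothesis of this type. These results do not say how large $r$ must be. A different line of work compares the computed ranks with those of best approximations \cite{BJSV26,DSZ26}. In \cite{DSZ26} this is achieved up to a factor $1/\tau$, for explicit methods and Lipschitz right-hand sides that increase ranks at most linearly. The ranks of the best approximations are not estimated there.

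A priori estimates exist for special equations. For Lyapunov and Riccati equations with low-rank data, the singular values decay like $\exp(-c\sqrt r)$, see \cite{Stillfjord18} and the earlier results in \cite{Penzl00,Grasedyck04}. Additional linear terms $NXN\tp$ have been treated when $N$ or its commutator with $A$ has low rank \cite{BB13,JMPR18}. For general linear equations, Kressner and Uschmajew \cite{KU16} obtain algebraic rates by weighing the convergence of an iteration against its rank growth. Sharper bounds for linear nearest neighbour systems are given in \cite{GMSU26}. For entrywise nonlinearities, the only rates we know of come from spatial regularity, and these are algebraic when the data have finite smoothness.

We determine the rate for \eqref{eq}. It is
\[
\exp\Bigl(-c\,\frac{(\log r)^2}{\log\log r}\Bigr),
\]
with upper and lower bounds that differ only in the constant $c$. The decay is thus faster than every power of $r$, even for measurable coefficients, but the root-exponential rate of Lyapunov equations is lost. We then prove that a low-rank Lie--Trotter splitting has error $O(\tau(1+\lt))$ with rank $r=\tau^{-o(1)}$. The only hypothesis on the solution is that it is bounded.

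The upper bound combines the counting argument of \cite{KU16} with two other known ideas. The first is that high frequencies in a parabolic problem are determined by low ones, as in the theory of approximate inertial manifolds \cite{FMT88}. The second is that solution spaces of equations with rough coefficients have small dimension locally \cite{BH03}. What is new is their use in a local expansion of the nonlinear problem, and a way of carrying this expansion through the truncations of the integrator.

Section~\ref{example} presents a model problem, and Section~\ref{procedure} describes the method. The results are stated in Section~\ref{main} and proved in Sections~\ref{proofs} and~\ref{lower}. Section~\ref{extensions} contains extensions. Generalized Lyapunov and Riccati equations are treated in Section~\ref{lyap}.

\section{A model problem}\label{example}
Let $\mathcal O\subset(0,1)^d$ be open. On $\mathcal O\times\mathcal O$, with homogeneous Dirichlet conditions, consider
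\begin{equation}\label{pde}
\partial_tv=\nabla_x\cdot(a(x)\nabla_xv)+\nabla_y\cdot(a(y)\nabla_yv)+v^3+g(x)g(y),
\end{equation}
where $0<a_0\le a\le a_1$, $g$ is bounded and $v(0,x,y)=v_0(x)v_0(y)$. The case $d=1$, $g=0$ with constant $a$ is the example in \cite[Section~2]{OPW}, where a fast decay of the singular values is found numerically.

On the grid $\Omega=\mathcal O\cap h\mathbb Z^d$ we use
\begin{equation}\label{fd}
(Au)_x=h^{-2}\sum_{|x'-x|=h}a_{xx'}(u_{x'}-u_x),\qquad a_0\le a_{xx'}=a_{x'x}\le a_1,
\end{equation}
with $u=0$ outside $\Omega$. This gives \eqref{eq} with $G(X)=X^{\odot3}+gg\tp$, where $\odot$ is the entrywise product.

The example shows three difficulties. The solution has little spatial regularity, so approximation by polynomials converges slowly. Each Picard iteration may cube the rank, which outweighs its gain in accuracy. Finally, truncation errors are controlled in the discrete $L^2$ norm, in which the cubic term has no local Lipschitz constant independent of $h$.

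\section{A low-rank splitting with truncation}\label{procedure}
Let $\Omega$ be any subset of $h\mathbb Z^d\cap(0,1)^d$, and let $m\le h^{-d}$ be its cardinality. Rows and columns are indexed by $\Omega$. The nonlinearity is
\begin{equation}\label{G}
G(t,X)=Q_0(t)+\sum_{q=1}^pQ_q(t)\odot X^{\odot q}.
\end{equation}
For vectors and matrices we use the discrete $L^2$ norms
\[
\nrm u^2=h^d\sum_x|u_x|^2,\qquad \nrm X=h^d\nrm X_F .
\]
Both are bounded by the largest modulus of an entry, denoted by $\mx\cdot$. For a matrix $S$ acting as an operator, $|S|_2$ is its spectral norm and $|S|_\infty$ its largest absolute row sum.

\subsection{The full-rank splitting}
We take one Euler step for $\dot X=G(t,X)$ and then solve the linear subproblem exactly. With $t_n=n\tau$, this reads
\begin{equation}\label{full}
\widehat X^n=X^n+\tau G(t_n,X^n),\qquad X^{n+1}=\ee^{\tau A}\widehat X^n\ee^{\tau A}.
\end{equation}

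\subsection{The low-rank integrator}
The linear flow preserves the rank, so only the first substep needs a truncation. Starting from $Y^0=X^0$, we set
\begin{equation}\label{method}
\widehat Y^n=Y^n+\tau G(t_n,Y^n),\qquad Y^{n+1}=\ee^{\tau A}\widehat Y^n\Pi_n\ee^{\tau A}.
\end{equation}
Here $\Pi_n$ is the orthogonal projection onto $r$ dominant right singular vectors of $\widehat Y^n$, and $\Pi_n=I$ if $r\ge m$. Thus $\widehat Y^n\Pi_n$ is a best approximation of rank at most $r$.

No full matrix has to be formed. If the $Q_q$ have rank at most $r_0\le r$, then $\widehat Y^n$ has explicit factors with $O(r_0r^p)$ columns. A step costs $O(mr_0^2r^{2p})$ operations and $2r$ actions of $\ee^{\tau A}$ on a vector.

Scheme \eqref{method} is the splitting of \cite{OPW} with the projector-splitting substep replaced by a step followed by truncation, a standard device \cite{KV19,RDV22}. Some such change is necessary. Suppose that the factors of $Y^0$ consist of $r$ eigenvectors of $A$ and that $G=gg\tp$, with $g$ an eigenvector orthogonal to them. Then the tangent space projection removes the source at every step, however large $r<m$ is.

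\section{The main results}\label{main}
We work in the following framework.

\begin{hp}\label{ass}
There are constants $C_A$, $B$ and $r_0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $A$ is real, symmetric and negative semidefinite. For $t>0$ and $\rho=\max(\sqrt t,h)$,
\begin{equation}\label{kernel}
\bigl|(\ee^{tA})_{xx'}\bigr|\le C_A\Bigl(\frac h\rho\Bigr)^d\exp\Bigl(-\frac{|x-x'|}{C_A\rho}\Bigr).
\end{equation}
\item The columns of $X^0$ and of all $Q_q(t)$ lie in a fixed space $V_0$ of dimension $r_0$. The $Q_q$ are continuously differentiable, with $\mx{Q_q(t)},\mx{\dot Q_q(t)}\le B$.
\item The solution of \eqref{eq} exists on $[0,T]$, and $\mx{X(t)}\le B$.
\end{enumerate}
\end{hp}

Unless stated otherwise, $C$, $c$, $c_0$ and $\tau_0$ denote positive constants that depend only on $d$, $p$, $r_0$, $C_A$, $B$ and $T$. In particular, they do not depend on $h$, $m$, $\tau$, $r$ or any singular value. We comment on the three conditions.

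\begin{enumerate}[label=(\textit{\alph*})]
\item For \eqref{fd} on the full lattice, \eqref{kernel} is the heat kernel bound for random walks with uniformly elliptic conductances \cite{SZ97,Delmotte99}, with $C_A$ depending on $d$, $a_0$ and $a_1$. Dirichlet conditions only decrease the kernel, so every $\Omega$ is admitted. Summation over the grid gives
\begin{equation}\label{cons}
\begin{gathered}
|\ee^{tA}|_\infty\le C,\qquad
\sum_{x'}(\ee^{tA})_{xx'}^2\le Ch^dt^{-d/2},\\
\sum_{|x'-x|>\ell}|(\ee^{tA})_{xx'}|\le C\ee^{-c\ell/\rho}.
\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{ultra}
\mx{\ee^{tA}u}\le Ct^{-d/4}\nrm u,\qquad \mx{\ee^{tA}Z\ee^{tA}}\le Ct^{-d/2}\nrm Z.
\end{equation}
\item The vectors in $V_0$ need not have any spatial smoothness.
\item This condition usually follows from a maximum principle. For \eqref{fd} and $G(X)=X-X^{\odot3}$, for instance, it holds for every $T$ if the entries of $X^0$ lie in $[-1,1]$.
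\end{enumerate}

For $r\ge16$ we write
\[
\Lambda(r)=\frac{(\log r)^2}{\log\log r},\qquad \varepsilon_r=C_*\ee^{-c_*\Lambda(r)},
\]
where $C_*$ and $c_*$ are constants of the above kind, fixed in Section~\ref{proofs}.

\begin{theorem}[Low-rank approximability]\label{th:decay}
Under Assumption~\ref{ass}, for every $t\in[0,T]$ and $r\ge16$ there is a matrix $X_r$ of rank at most $r$ with
\[
\mx{X(t)-X_r}\le\varepsilon_r .
\]
In particular, $h^d\sigma_{r+1}(X(t))\le\varepsilon_r$.
\end{theorem}

\begin{theorem}[Global error of the low-rank splitting]\label{th:conv}
Under Assumption~\ref{ass}, there are $\tau_0$, $c_0$ and $C$ such that, for $0<\tau\le\tau_0$ and
\begin{equation}\label{rank}
r\ge\exp\Bigl(C\sqrt{\lt\,\log\lt}\Bigr),
\end{equation}
the integrator \eqref{method} satisfies
\[
\nrm{X(t_n)-Y^n}\le c_0\tau(1+\lt),\qquad 0\le t_n\le T.
\]
\end{theorem}

With the smallest rank allowed by \eqref{rank}, the whole integration takes $m\tau^{-1-o(1)}$ operations and $\tau^{-1-o(1)}$ actions of $\ee^{\tau A}$. Up to the factor $\tau^{-o(1)}$, this is the cost of integrating a single vector.

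\begin{theorem}[Optimality]\label{th:lower}
Let $d=1$, $h=1/(m+1)$, $A=h^{-2}\operatorname{tridiag}(1,-2,1)$ and $T=1/2$. For every sufficiently large $r$ there are $m$ and $g\in\R^m$ with $\mx g\le1$ such that the solution of
\begin{equation}\label{cubic}
\dot X=AX+XA+X^{\odot3}+gg\tp,\qquad X(0)=0,
\end{equation}
satisfies $\mx{X(t)}\le1$ on $[0,T]$ and
\[
\min_{\operatorname{rank}Y\le r}\nrm{X(T)-Y}\ge\ee^{-C\Lambda(r)}
\]
with an absolute constant $C$.
\end{theorem}

Consequently, no method can reach the accuracy of Theorem~\ref{th:conv} for the whole class with a rank smaller than \eqref{rank}, apart from the value of $C$.

The proof of Theorems~\ref{th:decay} and~\ref{th:conv} has three parts.
\begin{enumerate}[label=(\roman*)]
\item The full-rank splitting converges and stays bounded (Section~\ref{sec:full}).
\item The columns of a bounded solution of a recursion like \eqref{full} are close to a small space. This holds whatever operators act from the right, provided that their products are bounded (Sections~\ref{sec:exp} and~\ref{sec:col}).
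\item Truncation acts from the right. Hence (ii) applies to the linearized deviation of $Y^n$ from $X^n$, and this bounds the truncation errors (Section~\ref{sec:lr}).
\end{enumerate}

\section{Detailed analysis}\label{proofs}

\subsection{The error of the full-rank splitting}\label{sec:full}
The following is a version of \cite[Proposition~1]{OPW} for bounded data, with a bound in the maximum norm added.

\begin{prop}\label{prop:full}
Under Assumption~\ref{ass}, for $\tau\le\tau_0$ and $t_n\le T$,
\[
\nrm{X(t_n)-X^n}\le C\tau(1+\lt),\qquad \mx{X^n}\le B+1 .
\]
\end{prop}

\begin{proof}
The operator $\cA X=AX+XA$ is self-adjoint and nonpositive. Put $F(t)=G(t,X(t))$ and write $X=\ee^{t\cA}X^0+W$, so that $\dot W=\cA W+F$ and $W(0)=0$. Testing with $\dot W$ gives $\int_0^T\nrm{\dot W}^2\le\int_0^T\nrm F^2\le C$. Since $\nrm{\cA\ee^{t\cA}Z}\le\nrm Z/t$ and $\nrm{\dot F}\le C(1+\nrm{\dot X})$, we get $\int_\tau^T\nrm{\dot F}\le C(1+\lt)$.

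Let $\varphi(s)=\ee^{(t_n-s)\cA}F(s)$. We use the boundedness of $\varphi$ on the first and last subinterval, and $\nrm{\dot\varphi(s)}\le C/(t_n-s)+\nrm{\dot F(s)}$ on the others. This gives
\begin{equation}\label{quad}
\Bigl\lVert\int_0^{t_n}\varphi(s)\dd s-\tau\sum_{j<n}\varphi(t_j)\Bigr\rVert\le C\tau(1+\lt).
\end{equation}
Suppose that $\mx{X^j}\le B+1$ for $j<n$, and put $e_j=X(t_j)-X^j$. The variation-of-constants formula, \eqref{quad} and Gronwall's lemma give $\nrm{e_j}\le C\tau(1+\lt)$ for $j\le n$.

Now fix $s>0$ and apply the same formula over the last $\min(n,\lceil s/\tau\rceil)$ steps only. By \eqref{cons}, \eqref{ultra} and $e_0=0$,
\[
\mx{e_n}\le Cs^{-d/2}\tau(1+\lt)+C(s+\tau).
\]
Choosing first $s$ and then $\tau_0$ small, we obtain $\mx{e_n}\le1$. This closes the induction.
\end{proof}

\subsection{Approximation of the matrix exponential}\label{sec:exp}
We say that a matrix $S$ has \emph{reach} $\ell$ if $S_{xx'}=0$ for $|x-x'|>\ell$. For $D\subset\Omega$, let $\chi_D$ be the diagonal matrix of the indicator function of $D$.

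\begin{lemma}\label{lem:exp}
Let Assumption~\ref{ass}(a) hold. Let $L\ge2$, $\eta=\ee^{-L}$ and $\max(\eta,h^2)\le\theta\le1$. Distances below are measured in $|\cdot|_\infty$.
\begin{enumerate}[label=(\roman*)]
\item There is a linear space $\cS_0$ of matrices, of dimension at most $CL^2$, such that $\ee^{tA}$ is within $\eta$ of $\cS_0$ for $\eta\le t\le T+1$.
\item There is a linear space $\cS$ of matrices of reach $\ell=C\sqrt\theta L$, of dimension at most $CL^2$, such that $\ee^{tA}$ is within $2\eta$ of $\cS$ for $\eta\le t\le\theta$.
\item If $D$ has diameter at most $\sqrt\theta L^3$, then $\chi_D\ee^{\theta A}$ is within $\eta$ of a matrix of rank at most $L^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover $[\eta,T+1]$ by $CL$ intervals $[s,2s]$ with $s\ge\eta$. On such an interval,
\[
\ee^{tA}=\ee^{sA/2}\sum_{i\ge0}\frac{(t-2s)^i}{i!}A^i\ee^{3sA/2}.
\]
The $i$th summand has spectral norm at most $\sup_{\lambda\ge0}(s\lambda)^i\ee^{-3s\lambda/2}/i!\le(2/3)^i$. By \eqref{ultra}, its product with $\ee^{sA/2}$ is at most $C\eta^{-d/4}(2/3)^i$ in $|\cdot|_\infty$. Hence $CL$ terms per interval suffice.

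(ii) Delete the entries with $|x-x'|>\ell$ in all matrices of $\cS_0$. This linear operation does not increase $|\cdot|_\infty$. For $t\le\theta$ we have $\rho\le\sqrt\theta$, so by \eqref{cons} it changes $\ee^{tA}$ by at most $\eta$.

(iii) Let $\nu=\lceil C_1L\rceil$ and $S=\ee^{\theta A/(2\nu)}$. Let $D'$ be the set of grid points within distance $C_2\sqrt\theta L$ of $D$, and put $\chi=\chi_{D'}$. Then
\[
\chi_D\ee^{\theta A}-\chi_D\ee^{\theta A/2}(\chi S)^\nu
=\sum_{i=0}^{\nu-1}\bigl[\chi_D\ee^{\theta A/2}S^i(I-\chi)\bigr]S(\chi S)^{\nu-1-i}.
\]
By \eqref{cons}, each bracket has norm at most $C\ee^{-cC_2L}$, and the remaining factors contribute at most $C^\nu$. For given $C_1$, the sum is thus at most $\eta/2$ if $C_2$ is large.

Again by \eqref{cons},
\[
\nrm{\chi S}_F^2\le C\,|D'|\,h^d(\nu/\theta)^{d/2}\le L^C .
\]
So $\chi S=F+E$ with $\operatorname{rank}F\le L^C$ and $|E|_2\le\ee^{-1}$. The matrix $(\chi S)^\nu-E^\nu$ has rank at most $\nu L^C$. Finally, \eqref{ultra} gives $|\ee^{\theta A/2}E^\nu|_\infty\le C\eta^{-d/4}\ee^{-\nu}$, which is at most $\eta/2$ if $C_1$ is large.
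\end{proof}

\subsection{The column space of the numerical solution}\label{sec:col}
We regard a matrix as a function of its row index with values in an algebra. Two different algebras will be needed, so we argue in general.

Let $\BB$ be a finite-dimensional commutative complex Banach algebra. The space $\BB^\Omega=\C^\Omega\otimes\BB$ carries the pointwise product and the norm $\nrm U_*=\max_x\nrm{U_x}_\BB$. For a matrix $S$ and a linear operator $R$ on $\BB$, the operator $S\otimes R$ has norm at most $|S|_\infty\nrm R$. For $\tau\le1$ and $t_n\le T$, consider
\begin{equation}\label{rec}
\widehat U^n=U^n+\tau G_n(U^n),\qquad U^{n+1}=(\ee^{\tau A}\otimes R_n)\widehat U^n,
\end{equation}
where $G_n(U)=Q_{0,n}+\sum_{q=1}^pQ_{q,n}U^q$. Put $R_{nj}=R_{n-1}\cdots R_j$.

\begin{prop}\label{prop:col}
Let Assumption~\ref{ass}(a) hold. Suppose that $U^0$ and all $Q_{q,n}$ lie in $V_0\otimes\BB$ with $\dim V_0\le r_0$, and that all $U^n$, $Q_{q,n}$ and $R_{nj}$ have norm at most $M$. Then for every $n$ and $r\ge16$ there is a space $V\subset\C^\Omega$ of dimension at most $r$ with
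\[
\operatorname{dist}_*(\widehat U^n,V\otimes\BB)\le C\ee^{-c\Lambda(r)}.
\]
The constants may depend on $M$, but not otherwise on $\BB$ or the $R_n$.
\end{prop}

\begin{proof}
For sufficiently large $L$ put
\begin{equation}\label{par}
\eta=\ee^{-L},\qquad \theta=\ee^{-\sqrt{L\log L}},\qquad k=\bigl\lceil2\sqrt{L/\log L}\,\bigr\rceil ,
\end{equation}
so that $\theta^{k/2}\le\eta\le\theta$. We construct $V$ with
\begin{equation}\label{goal}
\operatorname{dist}_*(\widehat U^n,V\otimes\BB)\le C\eta,\qquad \log\dim V\le C\sqrt{L\log L}.
\end{equation}
This suffices: for $L=c\Lambda(r)$ with $c\le1$ we have $L\log L\le2c(\log r)^2$, so $\dim V\le r$ if $c$ is small. Bounded values of $r$ are covered by $V=\{0\}$ and a larger $C$.

We may assume $h^2\le\theta$, since otherwise $V=\C^\Omega$ satisfies \eqref{goal}. Below, a product of spaces means the span of all products of their elements. Vectors are multiplied entrywise.

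\emph{Step 1: reduction to a short memory.}
We have $\widehat U^0\in V_1\otimes\BB$, where $V_1$ is spanned by the products of at most $p+1$ elements of $V_0$. For $n\ge1$,
\begin{equation}\label{voc}
U^n=(\ee^{t_nA}\otimes R_{n0})\widehat U^0+\tau\sum_{j=1}^{n-1}(\ee^{t_{n-j}A}\otimes R_{nj})G_j(U^j).
\end{equation}
If $t_n<\eta$, then $n=0$ or $\tau<\eta$, and $V=\ee^{t_nA}V_1$ satisfies \eqref{goal}. It remains to treat the indices in $\mathcal N=\{n:\eta\le t_n\le T\}$. We consider sequences indexed by $\mathcal N$, with the maximum over $n$ of $\nrm\cdot_*$ as norm.

For $\eta\le t_i<\theta$, let $S_i\in\cS$ be the approximation of $\ee^{t_iA}$ from Lemma~\ref{lem:exp}(ii). Define
\[
(\cK g)^n=\tau\sum_{j\in\mathcal N,\ \eta\le t_{n-j}<\theta}(S_{n-j}\otimes R_{nj})g^j,\qquad W=U-\cK G(U).
\]
Then $\nrm\cK\le C\theta$ and $\nrm W_*\le M+C\theta$.

In the sum in \eqref{voc}, the terms with $t_j<\eta$ or $t_{n-j}<\eta$ contribute $O(\eta)$. The terms with $t_{n-j}\ge\theta$ have the common factor $\ee^{\theta A}$. The remaining ones equal $\cK G(U)$ up to $O(\eta)$. Therefore
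\begin{equation}\label{W}
W^n=(\ee^{t_nA}\otimes R_{n0})\widehat U^0+(\ee^{\theta A}\otimes I)Z^n+O(\eta),\qquad \nrm{Z^n}_*\le C.
\end{equation}

\emph{Step 2: localization.}
Partition $\Omega$ into at most $C\theta^{-d/2}$ cells by cubes of side $\sqrt\theta$. Fix a cell $\cC$, and let $D$ be the set of grid points within distance $k\ell$ of it. For large $L$, the diameter of $D$ is at most $\sqrt\theta L^3$.

Let $\cU_0$ be the sum of $\cS_0V_1$ and the range of the matrix in Lemma~\ref{lem:exp}(iii). Then $\dim\cU_0\le L^C$. By \eqref{W}, each $W^n$ agrees on $D$, up to $O(\eta)$, with an element of $\cU_0\otimes\BB$. Let $\widetilde W^n$ equal this element on $D$ and $W^n$ elsewhere.

\emph{Step 3: expansion.}
For complex $z$ with $|z|\le\theta^{-1/2}$, consider
\[
u(z)=\widetilde W+z\,\cK G(u(z)).
\]
Since $\nrm{z\cK}\le C\sqrt\theta$, the right-hand side is a contraction with factor $1/2$ of the ball of radius $M+1$ when $L$ is large. The fixed point is holomorphic in $z$. Comparison with $U=W+\cK G(U)$ gives $\nrm{u(1)-U}_*\le C\eta$.

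Write $u(z)=\sum u_iz^i$ and $G(u(z))=\sum g_iz^i$. Cauchy's estimate gives $\nrm{u_i}_*+\nrm{g_i}_*\le C\theta^{i/2}$. Hence
\begin{equation}\label{series}
\widehat U=\sum_{i<k}(u_i+\tau g_i)+O(\eta).
\end{equation}
The coefficients satisfy
\[
u_0=\widetilde W,\qquad g_i=\sum_{q=0}^pQ_q\sum_{i_1+\dots+i_q=i}u_{i_1}\cdots u_{i_q},\qquad u_{i+1}=\cK g_i,
\]
where the term $q=0$ occurs only for $i=0$. We define spaces by the same recursion:
\[
\cG_i=\sum_{q=0}^p\ \sum_{i_1+\dots+i_q=i}V_0\,\cU_{i_1}\cdots\cU_{i_q},\qquad \cU_{i+1}=\cS\,\cG_i .
\]
Products are pointwise and $\cK$ has reach $\ell$. So for $i<k$, the values of $u_i$ and $g_i$ on $\cC$ depend only on the values of $\widetilde W$ on $D$. On $\cC$, therefore, $u_i^n$ and $g_i^n$ coincide with elements of $\cU_i\otimes\BB$ and $\cG_i\otimes\BB$. Here we use that the $R_{nj}$ act only on the factor $\BB$.

\emph{Step 4: counting.}
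Fix bases of $\cU_0$, $V_0$ and $\cS$. For $i<k$, unfolding the recursion gives spanning sets of $\cU_i$ and $\cG_i$ indexed by labelled ordered rooted trees. Each tree has at most $k$ vertices that stand for an application of $G$. Such a vertex has at most $p$ children and is labelled by a basis element of $V_0$ and at most one basis element of $\cS$. All other vertices are leaves labelled by a basis element of $\cU_0$.

A tree thus has at most $pk+1$ vertices. There are at most $4^{pk+1}$ shapes and at most $L^C$ labels per vertex. It follows that
\[
V_\cC=\chi_\cC\sum_{i<k}(\cU_i+\cG_i)\qquad\text{satisfies}\qquad \dim V_\cC\le L^{Ck}.
\]
Let $V$ be the sum of the $V_\cC$ over all cells. Applying \eqref{series} on each cell gives the first part of \eqref{goal}. The second part follows from
\[
\log\dim V\le C+\tfrac d2\log(1/\theta)+Ck\log L\le C\sqrt{L\log L}.\qedhere
\]
\end{proof}

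Localization is what makes the rate superalgebraic. Without it, every leaf would have about $\theta^{-d/2}$ labels. With it, this factor occurs only once.

\subsection{The error of the low-rank splitting}\label{sec:lr}
Proposition~\ref{prop:col} does not apply directly to $Y^n$. Products of rows are controlled in the maximum norm, whereas the $\Pi_n$ are contractions only in the $L^2$ norm. We therefore linearize about $X^n$. Put
\[
G_n'=\sum_{q=1}^pq\,Q_q(t_n)\odot(X^n)^{\odot(q-1)},
\]
and define $\Delta^0=0$ and
\begin{equation}\label{lin}
\widehat\Delta^n=\Delta^n+\tau G_n'\odot\Delta^n,\qquad
\Delta^{n+1}=\ee^{\tau A}\bigl(\widehat\Delta^n\Pi_n-\widehat X^n(I-\Pi_n)\bigr)\ee^{\tau A}.
\end{equation}
The next lemma fixes the constants in $\varepsilon_r$.

\begin{lemma}\label{lem:lin}
Under Assumption~\ref{ass}, there are $C_*$ and $c_*$ such that, for $\tau\le\tau_0$, $t_n\le T$, $r\ge16$ and every sequence of orthogonal projections $\Pi_n$,
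\[
\min_{\operatorname{rank}Z\le r}\mx{\widehat X^n-Z}\le\varepsilon_r,\qquad
\min_{\operatorname{rank}Z\le r}\nrm{\widehat X^n+\widehat\Delta^n-Z}\le\frac{2\varepsilon_r}\tau .
\]
\end{lemma}

\begin{proof}
Let $\BB$ consist of pairs $(a,b)$ of row vectors, with
\[
(a,b)(a',b')=(a\odot a',\,a\odot b'+a'\odot b),\qquad \nrm{(a,b)}_\BB=\mx a+\nrm b .
\]
This is a commutative Banach algebra. Read row by row, $U^n=(X^n,\tau\Delta^n)$ satisfies \eqref{rec} with $Q_{q,n}=(Q_q(t_n),0)$, $\widehat U^n=(\widehat X^n,\tau\widehat\Delta^n)$ and
\[
R_n(a,b)=\bigl(a\ee^{\tau A},\ (b\Pi_n-\tau a(I-\Pi_n))\ee^{\tau A}\bigr).
\]
The first component of $R_{nj}(a,b)$ is $a\ee^{t_{n-j}A}$. The second has norm at most $\nrm b+T\nrm a$. Hence $\nrm{R_{nj}}\le C$.

The first component of $U^n$ is bounded by Proposition~\ref{prop:full}, and $G_n(U^n)$ is affine in the second. So $\nrm{G_n(U^n)}_*\le C(1+\nrm{U^n}_*)$, and \eqref{voc} with Gronwall's lemma gives $\nrm{U^n}_*\le C$.

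Proposition~\ref{prop:col} now yields one space of dimension at most $r$ that approximates the columns of $\widehat X^n$ in $\mx\cdot$ and those of $\tau\widehat\Delta^n$ in $\nrm\cdot$, each with error at most $\varepsilon_r$. Both claims follow.
\end{proof}

\begin{prop}\label{prop:lr}
Under Assumption~\ref{ass}, if $\tau\le\tau_0$ and $\varepsilon_r\le\varepsilon\le\tau^{4+d/2}$, then the iterates \eqref{method} satisfy, for $t_n\le T$,
\[
\nrm{\widehat Y^n(I-\Pi_n)}\le3\varepsilon/\tau,\qquad \nrm{Y^n-X^n}\le C\varepsilon/\tau^2 .
\]
\end{prop}

\begin{proof}
Put $E^n=Y^n-X^n$. Suppose that the first bound and $\mx{E^j}\le1$ hold for all indices $j<n$. In
\[
E^{j+1}=\ee^{\tau A}\bigl[E^j+\tau\bigl(G(t_j,Y^j)-G(t_j,X^j)\bigr)-\widehat Y^j(I-\Pi_j)\bigr]\ee^{\tau A},
\]
the bracket has norm at most $(1+C\tau)\nrm{E^j}+3\varepsilon/\tau$. Gronwall's lemma and \eqref{ultra} give, for $j\le n$,
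\[
\nrm{E^j}\le C\varepsilon\tau^{-2},\qquad \mx{E^j}\le C\varepsilon\tau^{-2-d/2}\le C\tau^2\le1 .
\]
Entrywise Taylor expansion shows that
\begin{equation}\label{taylor}
\widehat Y^j=\widehat X^j+E^j+\tau G_j'\odot E^j+\tau H^j,\qquad \nrm{H^j}\le C\mx{E^j}\nrm{E^j}\le C\varepsilon .
\end{equation}
Define $\Delta^j$ by \eqref{lin} with the projections produced by \eqref{method}. Then $F^j=E^j-\Delta^j$ satisfies $F^0=0$ and
\[
F^{j+1}=\ee^{\tau A}\bigl(F^j+\tau G_j'\odot F^j+\tau H^j\bigr)\Pi_j\ee^{\tau A}.
\]
Hence $\nrm{F^n}\le C\varepsilon$, and \eqref{taylor} gives $\nrm{\widehat Y^n-\widehat X^n-\widehat\Delta^n}\le C\varepsilon$. By Lemma~\ref{lem:lin},
\begin{equation}\label{best}
\min_{\operatorname{rank}Z\le r}\nrm{\widehat Y^n-Z}\le2\varepsilon/\tau+C\varepsilon\le3\varepsilon/\tau
\end{equation}
for small $\tau_0$. The left-hand side is the truncation error in step $n$, so the induction is complete.
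\end{proof}

\subsection{Proof of Theorems \ref{th:decay} and \ref{th:conv}}
\begin{proof}[Proof of Theorem~\ref{th:decay}]
Keep $m$ fixed and let $\tau\to0$ with $n=\lfloor t/\tau\rfloor$. Then $\widehat X^n\to X(t)$ by Proposition~\ref{prop:full}. The first bound in Lemma~\ref{lem:lin} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
If the constant in \eqref{rank} is large, then $\varepsilon_r\le\tau^{4+d/2}$. The claim follows by adding the bounds of Propositions~\ref{prop:full} and~\ref{prop:lr}.
\end{proof}

\section{Optimality of the rate}\label{lower}
We prove Theorem~\ref{th:lower}. Through the cubic term, the source acts as a multiplier that shifts frequencies. The linear flow can separate $J$ such shifts at a cost polynomial in $m$. Repeating this $k$ times produces $J^k$ almost orthogonal directions.

In this section $|u|$ is the Euclidean norm, and $\succeq$ is the semidefinite order. The eigenvectors of $A$ are $s_\omega(x)=\sin(\pi\omega x)$ with frequencies $\omega=1,\dots,m$. The eigenvalues are $-\lambda_\omega$, where
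\[
\lambda_\omega=4h^{-2}\sin^2(\pi\omega h/2)\in[4\omega^2,\pi^2\omega^2].
\]
For a large integer $J$ put
\[
k=J^5,\qquad b_i=(5J)^{i+5},\qquad m+1=2b_{k+1},\qquad \delta=\frac T{k+2},\qquad \xi_{ij}=4jb_i .
\]
Let $P_i$ be the orthogonal projection onto the frequencies $\omega\le b_i$. Let $N$ be the diagonal matrix with entries
\[
N_{xx}=2+\frac1{kJ}\sum_{i=1}^k\sum_{j=1}^J\cos(\pi\xi_{ij}x)\in[1,3],
\]
and let $w$ be the vector with entries $w_x=\sqrt{N_{xx}}$.

\begin{lemma}\label{lem:filter}
For large $J$ there are matrices $\Psi_{ij}=\int_0^\delta\psi_{ij}(s)\ee^{sA}\dd s$, with real $\psi_{ij}$ and $\int_0^\delta\psi_{ij}^2\le9^km^3$, that have the following property. If
\[
\Theta_1=\frac{\ee^{\delta A}w}{|\ee^{\delta A}w|},\qquad
\Theta_{i+1}=\sqrt2\,kJ\,\bigl[\Psi_{i1}N\Theta_i,\dots,\Psi_{iJ}N\Theta_i\bigr],
\]
then all $J^k$ singular values of $\Theta_{k+1}$ are at least $1/2$.
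\end{lemma}

\begin{proof}
\emph{Construction of the filters.}
The function $z(\omega)=\exp(-\lambda_\omega/b_{i+1}^2)$ of a real variable decreases on $[0,m]$. For $\omega\le b_{i+1}$ we have $z(\omega)\ge\ee^{-\pi^2}$ and $\mathrm d\lambda_\omega/\mathrm d\omega\ge4\pi\omega$. So $z$ drops by at least $2\gamma J^{-2}$ on every subinterval of $[2b_i,b_{i+1}]$ of length $b_i$, with an absolute constant $\gamma>0$.

Let $\mathcal I$ be the open $\gamma J^{-2}$-neighbourhood of $z([\xi_{ij}-b_i,\xi_{ij}+b_i])$, and put
\[
\phi(z)=\sum_{0\le\nu\le k,\ \nu/k\in\mathcal I}\binom k\nu z^\nu(1-z)^{k-\nu}.
\]
Then $0\le\phi\le1$ on $[0,1]$. By Hoeffding's inequality, $\phi(z(\omega))$ is within $2\ee^{-2\gamma^2J}$ of $1$ if $|\omega-\xi_{ij}|\le b_i$, and within the same distance of $0$ if $|\omega-\xi_{ij}|\ge2b_i$. Define
\[
\Psi_{ij}=\phi\bigl(\ee^{A/b_{i+1}^2}\bigr)\;m^3\!\int_0^{m^{-3}}\ee^{sA}\dd s .
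\]
The coefficients of $\phi$ have absolute sum at most $3^k$, and $k/b_{i+1}^2+m^{-3}\le\delta$. Hence $\Psi_{ij}$ has the stated form. The averaged exponential is a contraction and is within $C/m$ of the identity.

\emph{One stage.}
Consider the map $\mathcal B_i(v_1,\dots,v_J)=\sqrt2\,kJ\sum_j\Psi_{ij}Nv_j$. With $\kappa=\ee^{-cJ}$ for a small absolute $c$, and for large $J$, we claim that
\begin{enumerate}[label=(\roman*)]
\item $|\mathcal B_i|_2\le J^7$ and $|(I-P_{i+1})\mathcal B_i|_2\le\kappa$;
\item on $(\operatorname{range}P_i)^J$, the map $\mathcal B_i$ is within $\kappa$ of an isometry.
\end{enumerate}
Claim (i) follows from $|\Psi_{ij}|_2\le1$, $|N|_2\le3$ and $\xi_{ij}+2b_i\le b_{i+1}$.

For (ii) we use $2\cos(\pi\xi x)s_\omega=s_{\xi+\omega}-s_{\xi-\omega}$. No frequency above $b_{k+1}\le m$ occurs. Multiplication by $\sqrt2\cos(\pi\xi_{ij}x)$ maps the range of $P_i$ isometrically into the band $|\omega-\xi_{ij}|\le b_i$, and these bands are disjoint for different $j$. Every other term of $N$ maps the range of $P_i$ to frequencies with $|\omega-\xi_{ij}|\ge2b_i$. Thus $\mathcal B_i$ is within $\kappa$ of the isometry $(v_j)\mapsto\sum_j\sqrt2\cos(\pi\xi_{ij}x)v_j$.

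\emph{Induction.}
Since $1\le w_x\le\sqrt3$, the component of $w$ along $s_1$ shows that $|\ee^{\delta A}w|\ge c|w|$. Hence $|(I-P_1)\Theta_1|\le C\ee^{-4\delta b_1^2}\le2\kappa$.

Suppose that $|(I-P_i)\Theta_i|_2\le2\kappa$ and that the singular values of $\Theta_i$ are within $e_i\le1/2$ of one. We have $\Theta_{i+1}=\mathcal B_i\operatorname{diag}(\Theta_i,\dots,\Theta_i)$. Split $\Theta_i$ into $P_i\Theta_i$ and $(I-P_i)\Theta_i$. Then (i) and (ii) give $|(I-P_{i+1})\Theta_{i+1}|_2\le2\kappa$ and allow $e_{i+1}=e_i+3J^7\kappa$. As $e_1=0$ and $3kJ^7\kappa\le1/2$ for large $J$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Define $g$ by $\int_0^\delta\ee^{sA}g\dd s=m^{-4}w$. The eigenvalues of $\int_0^\delta\ee^{sA}\dd s$ are at least $(\lambda_m+1/\delta)^{-1}\ge cm^{-2}$. So $\mx g\le|g|\le1$ for large $J$.

By the Schur product theorem, entrywise products of positive semidefinite matrices are positive semidefinite and monotone in each factor. Consider the Picard iterates, started at zero, for
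\[
X(t)=\int_0^t\ee^{sA}\bigl(gg\tp+X(t-s)^{\odot3}\bigr)\ee^{sA}\dd s .
\]
They are positive semidefinite and nondecreasing in $t$ with respect to $\succeq$. Since $|\ee^{sA}|_\infty\le1$, their entries are bounded by one on $[0,1/2]$. The solution $X$ inherits these properties.

For $Z\succeq0$ and $\Psi=\int_0^\delta\psi(s)\ee^{sA}\dd s$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Bigl(\int_0^\delta\psi^2\Bigr)\int_0^\delta\ee^{sA}Z\ee^{sA}\dd s\succeq\Psi Z\Psi .
\end{equation}
With $\psi=1$ and $Z=gg\tp$, we get $X(t)\succeq m^{-8}ww\tp$ for $t\ge\delta$. Consequently
\begin{gather*}
X(t)^{\odot3}\succeq m^{-16}NX(t)N\quad\text{for }t\ge\delta,\\
X(2\delta)\succeq\ee^{\delta A}X(\delta)\ee^{\delta A}\succeq m^{-8}\Theta_1\Theta_1\tp .
\end{gather*}
For $t\ge\delta$, monotonicity and \eqref{cs}, averaged over $j$, yield
\[
X(t+\delta)\succeq m^{-16}\int_0^\delta\ee^{sA}NX(t)N\ee^{sA}\dd s
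\succeq\frac1{9^km^{19}J}\sum_{j=1}^J\Psi_{ij}NX(t)N\Psi_{ij}.
\]
Since $2\cdot9^kk^2J^3\le m$ for large $J$, induction gives $X((i+1)\delta)\succeq m^{-20i}\Theta_i\Theta_i\tp$. For $i=k+1$, Lemma~\ref{lem:filter} shows that
\[
h\,\sigma_{J^k}(X(T))\ge\tfrac14hm^{-20(k+1)}\ge\exp(-Ck^2\log J).
\]
Given $r$, let $J$ be the smallest integer with $J^{J^5}>r$. Then $k\log J\le C\log r$ and $\log\log r\le6\log J$. Thus $k^2\log J\le C\Lambda(r)$, and the Eckart--Young theorem completes the proof.
\end{proof}

\section{Extensions and further results}\label{extensions}

\subsection{Adaptive choice of the rank}
The constant in \eqref{rank} need not be known. Put $\varepsilon=\tau^{4+d/2}$, and choose in each step the smallest rank for which the truncation error is at most $3\varepsilon/\tau$. The proof of Proposition~\ref{prop:lr} applies unchanged, so the error bound of Theorem~\ref{th:conv} holds. Moreover, \eqref{best} is valid for every $r$ with $\varepsilon_r\le\varepsilon$. The selected ranks therefore never exceed the right-hand side of \eqref{rank}, rounded up.

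\subsection{Initial values of full rank}
If the condition on the columns of $X^0$ is dropped, Theorem~\ref{th:decay} still holds for $t\ge t_*>0$, with $C_*$ depending on $t_*$. Indeed, for $t_n\ge\theta$ the first term in \eqref{W} has the form of the second. We omit $\cS_0V_1$ from $\cU_0$ and modify $W^n$ only for these $n$. The coefficients $u_i^n$ and $g_i^n$ involve $\widetilde W$ only at times in $[t_n-i\theta,t_n]$. The proof thus goes through for $t_n\ge k\theta$, and $k\theta\to0$ as $L\to\infty$.

\subsection{Smooth nonlinearities}
Let the data be real and $G(t,X)=Q_0(t)+f(X)$, with $f\in C^\infty(\R)$ applied entrywise. Suppose in addition that $|X(t)_{xy}-X(t)_{x'y}|\le B|x-x'|^\alpha$ for some $\alpha>0$. Then, for every $s>0$, Theorem~\ref{th:decay} holds with $C_sr^{-s}$ in place of $\varepsilon_r$, where $C_s$ also depends on $f$ and $\alpha$.

To see this, repeat the proof of Proposition~\ref{prop:col} for $U^n=X^n$, with $\BB$ the algebra of rows under the maximum norm. Take $\theta=\eta^\beta$ and $k=\lceil2/\beta\rceil$ for a small fixed $\beta>0$. For fixed $m$ and small $\tau$, the $X^n$ satisfy the H\"older bound with constant $2B$. Given a cell, pick a point $x_0$ in it. In the definition of $W$ and in Step~3, replace $f$ by its Taylor polynomial of degree $p=\lceil3/(\alpha\beta)\rceil$ at $X^n_{x_0y}$. Its coefficients are bounded and independent of $x$, so it suffices to add the constant vector to $V_0$.

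The $\ell$-neighbourhood of $D$ has diameter at most $\theta^{1/3}$ for large $L$, and there the Taylor remainder is $O(\eta)$. Hence $W$ changes by $O(\eta)$ on $D$ and by $O(\theta)$ elsewhere, and the remaining steps are unaffected. As $p$ and $k$ are now fixed, we obtain $\dim V\le C\eta^{-\beta d/2}L^C$. The claim follows by choosing $\beta$ small and letting $\tau\to0$.

\subsection{Tensor differential equations}
Consider the analogue of \eqref{eq} for tensors of order $\mu$, with $A$ acting in each mode and $|\ee^{tA}|_\infty\le1$. Let Assumption~\ref{ass} hold with fibres in place of columns. Proposition~\ref{prop:col} applies to each mode, with $\BB$ the algebra of functions of the other indices under the maximum norm. Letting $\tau\to0$ and projecting orthogonally in all modes gives a Tucker approximation of multilinear rank at most $(r,\dots,r)$. Its error in the discrete $L^2$ norm is at most $\sqrt\mu\,C\ee^{-c\Lambda(r)}$, with $C$ and $c$ independent of $\mu$.

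\section{Generalized Lyapunov and Riccati equations}\label{lyap}
Bilinear and stochastic control problems lead to \eqref{eq} with
\begin{equation}\label{gen}
G(t,X)=Q(t)+\sum_{j=1}^pN_jXM_j-XKX .
\end{equation}
The matrices $N_j$, $M_j$ and $K$ may be dense and of full rank, and they need not be small. No entrywise products occur, so no localization is needed.

\begin{theorem}\label{th:lyap}
Let $A$ be real, symmetric and negative semidefinite, with at most $C_A(1+\lambda)^{d/2}$ eigenvalues in $[-\lambda,0]$ for every $\lambda\ge0$. Let $N_j$, $M_j$ and $K$ have spectral norm at most $B$. Let $Q(t)$, $\dot Q(t)$ and $X(t)$ have Frobenius norm at most $B$ on $[0,T]$, and let the columns of $X^0$ and $Q(t)$ lie in a space $V_0$ of dimension $r_0$. Then
\begin{equation}\label{gendecay}
\min_{\operatorname{rank}Y\le r}\nrm{X(t)-Y}_F\le C\ee^{-c\Lambda(r)},\qquad r\ge16,
\end{equation}
and the conclusion of Theorem~\ref{th:conv} holds in the Frobenius norm. For constant $Q$, the bound \eqref{gendecay} also holds for every solution of $AX+XA+G(X)=0$ with $\nrm X_F\le B$.
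\end{theorem}

\begin{proof}
Put $N_0=I$. For a space $V$, let $V^+=V_0+\sum_{j=0}^pN_jV$, and let $\delta(Y,V)$ be the Frobenius distance from $Y$ to the matrices with columns in $V$. Writing the quadratic term as $Y(KY)$, we see that
\[
\delta(G(t,Y),V^+)\le C\delta(Y,V)\qquad\text{if }\nrm Y_F\le B+1 .
\]
Take the parameters \eqref{par}. The Taylor expansion in the proof of Lemma~\ref{lem:exp}(i) gives a space $\cS_0$ with the same properties in the spectral norm. Let $\cU_0$ be spanned by $\cS_0V_0^+$ and the eigenvectors of $A$ with eigenvalues in $[-L/\theta,0]$. Put $\cU_{i+1}=\cU_0+\cS_0\,\cU_i^+$. Then
\[
\dim\cU_k^+\le(CL^2)^{k+2}(1+L/\theta)^{d/2}\le\exp\bigl(C\sqrt{L\log L}\bigr).
\]

Consider \eqref{method} with arbitrary orthogonal projections, on a range of indices $n\le n_*$ on which $\nrm{Y^n}_F\le B+1$. Let $\delta_i$ be the maximum of $\delta(Y^n,\cU_i)$ over those with $t_n\ge\eta$. Formula \eqref{voc} holds for $Y^n$, with contractions acting from the right. Its initial term and its terms with $t_{n-j}\ge\theta$ have columns in $\cU_0$ up to $O(\eta)$. The terms with $t_j<\eta$ or $t_{n-j}<\eta$ contribute $O(\eta)$. The others have total weight at most $\theta$. Therefore
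\begin{equation}\label{deltarec}
\delta_{i+1}\le C\eta+C\theta\delta_i .
\end{equation}
It follows that $\delta_k\le C\eta$ and $\delta(\widehat Y^n,\cU_k^+)\le C\eta$. For $t_n<\eta$ we use the space $\ee^{t_nA}V_0^+$ instead. As in Proposition~\ref{prop:col}, $\widehat Y^n$ is within $C\ee^{-c\Lambda(r)}$ of a matrix of rank at most $r$ for all $n\le n_*$.

Taking $\Pi_n=I$ and $\tau\to0$ proves \eqref{gendecay}. For the low-rank integrator, \eqref{rank} makes each truncation error at most $\tau^2$ as long as the iterates stay bounded by $B+1$. The proof of \eqref{quad} is valid in the Frobenius norm. Gronwall's lemma then bounds the error at index $n_*+1$ by $C\tau(1+\lt)\le1$, which continues the induction.

For a stationary solution we have $X=\ee^{\theta\cA}X+\int_0^\theta\ee^{s\cA}G(X)\dd s$. This gives \eqref{deltarec} for $\delta_i=\delta(X,\cU_i)$, and the last claim follows.
\end{proof}

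For the differential equation, the rate in \eqref{gendecay} is again optimal. The proof in Section~\ref{lower} applies to $G(X)=gg\tp+NXN$, because it uses the cubic term only through its monotonicity and the lower bound $m^{-16}NXN$. Here $|N|_2\le3$ and $|g|\le1$, so the solution is bounded in the Frobenius norm, uniformly in $m$. A single diagonal matrix $N$ thus changes the worst-case decay for differential Lyapunov equations from the root-exponential bound of \cite{Stillfjord18} to $\exp(-c\Lambda(r))$.

\end{document}
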